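\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{ass}[definition]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\del}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of Landau damping on expanding backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Fajman and Urban on nonlinear Landau damping near the Poisson equilibrium on an expanding $3$-torus. It rests on the monotone energy of an oscillator, one inequality for the Gevrey multiplier, and a fixed point for the density. For the scale factor $a(t)=t^q$ with $q\in(0,\frac12)$, the admissible Gevrey range grows from $\gamma>\frac{2+q}{6-7q}$ to $\gamma>\frac{1-q}{3-5q}$. The original statement puts no velocity weights on the data and is false in that form. We use four weights, and we prove that three are not enough.
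\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study a collisionless plasma on a torus $\T^3$ whose lengths grow with a scale factor $a(t)$. The particle distribution is $f_0+g$, where
\[
f_0(t,v)=\mu(a(t)\,v),\qquad \mu(v)=\frac{\theta_0}{\pi^2(\theta_0^2+|v|^2)^2},\qquad\theta_0>0,
\]
is the expanding Poisson equilibrium. In comoving coordinates $(x,v)\in\T^3\times\R^3$, the perturbation $g$ solves the repulsive Vlasov-Poisson system
\begin{subequations}\label{eq:vp}
\begin{gather}
\del_tg+a^{-1}\,v\cdot\del_xg-\frac{\dot a}{a}\,v\cdot\del_vg-a^{-1}\,\del_xW\cdot\del_v(f_0+g)=0\,,\\
\Delta W=-4\pi a^2\underline{\rho},\qquad \underline{\rho}=\int_{\R^3}g\,dv\,.
\end{gather}
\end{subequations}
Real initial data $\mathring g$ with zero mean are given at a time $t_0>0$. The density contrast is $a^3\underline\rho$. A derivation of the model can be found in \cite[Appendix A]{FU26}.

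\begin{theorem}[Rough statement of the main result]\label{thm:rough}
Let $a(t)=t^q$ with $q\in[0,\frac12)$, and let $\frac{1-q}{3-5q}<\gamma\le1$. If the functions $v^\alpha\mathring g$, $|\alpha|\le4$, are small in a Gevrey norm of index $\gamma^{-1}$, then the solution is global and scatters to free transport. Its density contrast is $O(\exp(-c\,t^{\gamma(1-2q)}))$ for some $c>0$.
\end{theorem}

The precise version is Theorem \ref{thm:main}. It gives the conclusions of the main theorem of Fajman and Urban \cite[Theorem 2.8]{FU26} for more scale factors and more Gevrey classes. The smallness hypothesis of that theorem has to be corrected, however. It is printed without velocity weights, and its proof uses three. For every choice of the exponents in that theorem, the statement is false with three weights or fewer, see Appendix \ref{sec:three}. We therefore prove it with the least number of weights for which it is true. Remark \ref{rem:compare} contains the full comparison.

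\subsection{Connection to previous work}

\subsubsection{The classical Vlasov-Poisson system}
For constant $a$, nonlinear Landau damping was proved by Mouhot and Villani \cite{MV11}. The range $\gamma>\frac13$ was reached in \cite{BMM16} and the endpoint in \cite{IPWW24a}. The simplest proof we know of is that of Grenier, Nguyen and Rodnianski \cite{GNR21}, see also the exposition \cite{Bed22} and the formalisation \cite{Bed26}.

From these works we take the use of separate norms for the density and the distribution, the decreasing Gevrey radius, and the observation that this decrease pays for plasma echoes. We also take the commutator estimate, which goes back to \cite{LO97}. Fixed point arguments for the field appear in the final state problem in \cite{CM98,HV09}.

\subsubsection{Expanding backgrounds and the Poisson equilibrium}
We know of no treatment of Landau damping for \eqref{eq:vp} other than \cite{FU26}. We use its change of variables and its observation that the linearised density equation reduces to a second order ODE. A reduction of this kind is also known in cosmology \cite[Section 3.4]{Ber95}. Fajman and Urban analyse the ODE with the Liouville-Green approximation and then adapt the bootstrap of \cite{GNR21}. We use Sonin's classical monotone quantity \cite[Section 7.31]{Sze75} instead.

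Late times in \eqref{eq:vp} resemble low frequencies on $\R^3$, in that the margin in the stability criterion of Penrose \cite{Pen60} tends to zero. Near the Poisson equilibrium on $\R^3$, this is handled by integrating by parts against the plasma oscillation, at the price of velocity moments \cite{IPWW24b,NWZ24}. Proposition \ref{prop:zero} is a version of that idea.

\subsection{Organisation}
Section \ref{sec:prelim} introduces the norms, transforms the equations and states the theorem. The linear estimates are in Section \ref{sec:lin}, and Section \ref{sec:nonlin} completes the proof. Appendix \ref{sec:three} contains the counterexample with three weights. It is not used in the proof.

\section{Preliminaries, main theorem and proof overview}\label{sec:prelim}

\subsection{Notation and fundamentals}

\subsubsection{Conventions}
We write $\T^3=(\R/2\pi\Z)^3$, $\jb{X}=(1+|X|^2)^{1/2}$ and
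\[
\hat\psi(k,\xi)=(2\pi)^{-3}\int_{\T^3\times\R^3}\psi(x,v)\,e^{-ik\cdot x-i\xi\cdot v}\,dx\,dv\,,
\]
so that $\hat\mu(\xi)=e^{-\theta_0|\xi|}$. A function of $x$ alone is expanded as $\sum_k\hat\psi_ke^{ik\cdot x}$. Let $\tau(t)=\int_{t_0}^ta(s)^{-2}\,ds$, let $T$ be the inverse function, and put
\[
b(\tau)=4\pi\,a(T(\tau))\,.
\]
The following is in force throughout Sections \ref{sec:prelim}--\ref{sec:nonlin}. Implicit constants depend only on $\theta_0$ and the objects named in it.

\begin{ass}[Scale factor and parameters]\label{ass}
The function $a\in C^1([t_0,\infty))$ is positive and nondecreasing, and $b(\tau)\lesssim(1+\tau)^\beta$ for some $\beta\ge0$. Moreover,
\[
\frac{1+\beta}{3+\beta}<\gamma\le1,\qquad 0<\lambda_1<\lambda_*:=\min\{1,a(t_0)\}^\gamma\,\lambda_0\,,
\]
and $\lambda_0<\theta_0$ if $\gamma=1$.
\end{ass}

The range of $\tau$ is then $[0,\infty)$. Indeed, if $\tau$ were bounded, then $a$ would be bounded, which forces $\tau\to\infty$.

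\subsubsection{Function spaces}

\begin{definition}[Gevrey norms]
For an integer $m\ge0$, let
\[
\|\psi\|_{\G^{\lambda,\gamma}_m}^2=\sum_{|\alpha|\le m}\sum_{k\in\Z^3}\int_{\R^3}e^{2\lambda\jb{k,\xi}^\gamma}\,|\del_\xi^\alpha\hat\psi(k,\xi)|^2\,d\xi\,.
\]
We call $m$ the number of velocity weights and omit it if $m=0$. On the torus, $\|\psi\|^2_{\G^{\lambda,\gamma}(\T^3)}=\sum_ke^{2\lambda\jb{k}^\gamma}|\hat\psi_k|^2$.
\end{definition}

\begin{definition}[Sliding norms]
Set
\[
\nu=\frac2{3+\beta},\qquad\delta=\gamma-1+\nu\in(0,1),\qquad p=2\beta+9,\qquad z(\tau)=\lambda_1+\frac{\lambda_*-\lambda_1}{2(1+\tau)^{\delta}}\,.
\]
For $X\in\Z^3\times\R^3$ and $k\neq0$, we use the multipliers
\[
A_\tau(X)=e^{z(\tau)\jb{X}^\gamma}\jb{X}^p,\qquad B_k(\tau)=(1+\tau)^pA_\tau(k,k\tau)\,.
\]
For a locally Lipschitz function $\varrho:[0,\infty)\to\C$ and a real function $\rho(\tau,x)$ with zero mean in $x$, let
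\[
F_k[\varrho]=\operatorname*{ess\,sup}_{\tau\ge0}\frac{B_k(\tau)}{|k|}\Big(|\varrho(\tau)|+\frac{|\varrho'(\tau)|}{|k|\sqrt{b(\tau)}}\Big),\qquad F[\rho]^2=\sum_{k\ne0}F_k[\hat\rho_k]^2\,.
\]
For a function $h(\tau,x,v)$, let
\[
G_k[h](\tau)^2=\sum_{|\alpha|\le4}\big\|A_\tau(k,\cdot)\,\del_\xi^\alpha\hat h(\tau,k,\cdot)\big\|_{L^2}^2,\qquad G[h]^2=\sup_{\tau\ge0}\sum_{k\in\Z^3}G_k[h](\tau)^2\,.
\]
\end{definition}

\subsubsection{Elementary estimates}
Since $\jb{\cdot}$ and $\jb{\cdot}^\gamma$ are subadditive,
\begin{equation}\label{eq:prod}
A_\tau(X+Y)\lesssim A_\tau(X)\,A_\tau(Y)\,\min\{\jb X,\jb Y\}^{-p}\,.
\end{equation}
Either $\gamma<1$ or $z(0)<\theta_0$. Hence there is $\theta_1\in(0,\theta_0)$ such that
\begin{equation}\label{eq:growth}
\jb\xi^pA_\tau(0,\xi)\lesssim e^{\theta_1|\xi|},\qquad B_k(\tau)\lesssim e^{\theta_1|k|(\tau-s)}B_k(s)\quad\text{for }s\le\tau\,,
\end{equation}
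where the second bound follows from the first and \eqref{eq:prod}.

The space $H^4(\R^3)$ embeds into $C^2_b(\R^3)$. Its elements restrict to $H^3$ functions on lines, by the Cauchy-Schwarz inequality and $\int_{\R^2}\jb v^{-8}dv_2dv_3\simeq\jb{v_1}^{-6}$. We apply both facts to $A_\tau\hat h$ and use $|\del_\xi^\alpha A_\tau^{\pm1}|\lesssim A_\tau^{\pm1}$. This gives, for every unit vector $\omega$,
\begin{gather}
A_\tau(k,\xi)\,\big(|\hat h|+|\del_\xi\hat h|\big)(\tau,k,\xi)\lesssim G_k[h](\tau)\,,\label{eq:sob}\\
\sum_{j\le3}\int_\R A_\tau(0,u\omega)^2\,\big|\del_u^j\big[\hat h(\tau,0,u\omega)\big]\big|^2\,du\lesssim G[h]^2\,.\label{eq:trace}
\end{gather}

One inequality will control all interactions between modes.

\begin{lemma}[Multiplier estimate]\label{lem:mult}
For $k,l\ne0$ and $0\le s\le\tau$, write
\[
u=|k|(\tau-s),\qquad w=\jb{k-l,k\tau-ls},\qquad L=|k|(1+\tau)\,.
\]
Then there is a constant $c>0$ such that
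\begin{equation}\label{eq:Gamma}
\Gamma_{k,l}(\tau,s):=\frac{B_k(\tau)}{B_l(s)\,A_s(k-l,k\tau-ls)}\lesssim\big(|l|(1+\tau)\big)^{-p}+w^{-p}e^{-cu/L^\nu}\,.
\end{equation}
In particular, $\Gamma_{k,k}\lesssim\jb u^{-p}$.
\end{lemma}

\begin{proof}
As $\jb{k,k\tau}\simeq L$, there is $c>0$ with
\[
(z(s)-z(\tau))\jb{k,k\tau}^\gamma\ge2c\,\frac{\tau-s}{(1+\tau)^{1+\delta}}\,L^\gamma\ge2c\,uL^{-\nu}\,.
\]
Thus \eqref{eq:prod}, applied at time $s$, gives
\[
\Gamma_{k,l}\lesssim\Big(\frac{1+\tau}{1+s}\Big)^{2p}e^{-2cu/L^\nu}\Big[\big(|l|(1+\tau)\big)^{-p}+w^{-p}\Big]\,.
\]
The quotient $\frac{1+\tau}{1+s}$ is at most $L$, and it exceeds $2$ only if $u\ge L/2$. Since $\nu<1$, its $2p$-th power is $\lesssim e^{cu/L^\nu}$. This proves \eqref{eq:Gamma}. For $l=k$, one has $w=\jb u\le L$.
\end{proof}

\subsection{Transforming the Vlasov-Poisson system}
As in \cite{FU26}, put
\[
h(\tau,x,v)=g\big(t,x+\tau v,a(t)^{-1}v\big),\quad\rho=a^3\underline\rho,\quad\phi=a^2W,\qquad t=T(\tau)\,.
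\]
We abbreviate $D=\del_v-\tau\del_x$ and $\psi^\sharp(\tau,x,v)=\psi(\tau,x+\tau v)$, so that $D\psi^\sharp=0$. By the chain rule, \eqref{eq:vp} is equivalent to
\begin{subequations}
\begin{gather}
\del_\tau h+E^\sharp\cdot D(\mu+h)=0,\qquad E=-\del_x\phi,\qquad-\Delta\phi=b\rho\,,\label{eq:transport}\\
\hat\rho_k(\tau)=\hat h(\tau,k,k\tau)\,,\label{eq:consistent}
\end{gather}
\end{subequations}
with $h(0,x,v)=\mathring g(x,v/a(t_0))$. We normalise $\hat\phi_0=0$. By a \emph{solution} we mean one for which $\jb v^2h$ is continuous in time with values in $H^3(\T^3\times\R^3)$.

We will treat \eqref{eq:transport} as a linear transport equation for $h$, with $\rho$ prescribed. Its vector field is divergence free, so $\hat h(\tau,0,0)=0$ for all $\tau$. In Fourier variables it reads
\[
\del_\tau\hat h(\tau,k,\xi)+b(\tau)\sum_{l\ne0}\frac{l\cdot(\xi-k\tau)}{|l|^2}\,\hat\rho_l(\tau)\,\widehat{(\mu+h)}(\tau,k-l,\xi-l\tau)=0\,.
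\]
Integrating in time and then setting $\xi=k\tau$, we find for $k\neq0$ that
\begin{equation}\label{eq:duhamel}
\hat h(\tau,k,k\tau)+K_k\hat\rho_k(\tau)=\hat h(0,k,k\tau)-Z_k(\tau)-N_k(\tau)\,,
\end{equation}
where
\begin{align*}
K_k\varrho(\tau)&=\int_0^\tau(\tau-s)\,e^{-\theta_0|k|(\tau-s)}\,b(s)\varrho(s)\,ds\,,\\
Z_k(\tau)&=\int_0^\tau(\tau-s)\,\hat h(s,0,k(\tau-s))\,b(s)\hat\rho_k(s)\,ds\,,\\
N_k(\tau)&=\sum_{l\ne0,k}\frac{k\cdot l}{|l|^2}\int_0^\tau(\tau-s)\,\hat h(s,k-l,k\tau-ls)\,b(s)\hat\rho_l(s)\,ds\,.
\end{align*}
By the Neumann series, $1+K_k$ has a bounded inverse on $C([0,\tau])$ for every $\tau$.

If $h_1,h_2$ solve \eqref{eq:transport} with fields $E_1,E_2$, the $L^2$ energy identity for their difference gives
\begin{equation}\label{eq:stab}
\begin{split}
\frac{d}{d\tau}\|\jb v^2(h_1-h_2)\|_{L^2}\lesssim{}&\|E_1\|_{L^\infty}\|\jb v^2(h_1-h_2)\|_{L^2}\\
&+\|E_1-E_2\|_{L^2}\,\|\jb v^2D(\mu+h_2)\|_{L^2_vL^\infty_x}\,.
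\end{split}
\end{equation}
If both also satisfy \eqref{eq:consistent}, then $\|E_1-E_2\|_{L^2}\lesssim b\,\|\jb v^2(h_1-h_2)\|_{L^2}$. By Gronwall's lemma, solutions are therefore unique.

\subsection{Main theorem}

\begin{theorem}[Main result]\label{thm:main}
Under Assumption \ref{ass}, there is $\epsilon_0>0$ with the following property. If $\mathring g$ has zero mean and
\begin{equation}\label{eq:data}
\|\mathring g\|_{\G_4^{\lambda_0,\gamma}}\le\epsilon\le\epsilon_0\,,
\end{equation}
then \eqref{eq:vp} has a unique global solution. There is $h_\infty\in\G^{\lambda_1,\gamma}$ with zero mean such that, for all $\lambda'\in(0,\lambda_1]$ and $t\ge t_0$,
\begin{subequations}
\begin{align}
\|h(\tau(t))-h_\infty\|_{\G^{\lambda',\gamma}}&\lesssim\epsilon\,e^{-(\lambda_1-\lambda')\jb{\tau(t)}^\gamma}\,,\label{eq:main-h}\\
\|\underline\rho(t)\|_{\G^{\lambda',\gamma}(\T^3)}&\lesssim\epsilon\,a(t)^{-3}\,e^{-(\lambda_1-\lambda')\jb{\tau(t)}^\gamma}\,.\label{eq:main-rho}
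\end{align}
\end{subequations}
\end{theorem}

Since $f_0+g$ is transported, it stays nonnegative if it is so initially. For $a(t)=t^q$ one has $\beta=\frac q{1-2q}$ and $1+\tau\simeq t^{1-2q}$, which gives Theorem \ref{thm:rough}.

\begin{remark}[Comparison with {\cite[Theorem 2.8]{FU26}}]\label{rem:compare}
That theorem asserts \eqref{eq:main-h} and \eqref{eq:main-rho} for $\gamma>\frac{2+5\beta}{6+5\beta}$ and $\lambda_1<\lambda_0/4$. It takes data of size $\epsilon^2$ in a norm with an additional factor $\jb{k,\xi}^\sigma$, and it imposes an integrability condition on $(b^{-1/4})''$. Theorem \ref{thm:main} relaxes these requirements. It makes two corrections, and both are necessary.

(i) \emph{Velocity weights.} The norm of the data in \cite{FU26} has no weights, and then \eqref{eq:main-rho} already fails at $t=t_0$. To see this, take $\mathring g=cR^{-4}\cos(x_1)e^{-|v|^2/R^2}$ with $c$ small and $R\to\infty$. Then $f_0+\mathring g\ge0$ and the unweighted norm is $\epsilon^2\simeq R^{-5/2}$, but the density has size $R^{-1}\simeq\epsilon^{4/5}$. Proposition \ref{prop:three} shows that the statement also fails with the three weights contained in the generator function of \cite{FU26}.

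(ii) \emph{The initial dilation.} The proof in \cite{FU26} does not distinguish $h(0)$ from $\mathring g$. If $a(t_0)<1$, the Gevrey radius of $h(0)$ is in general only $\lambda_*$, so no larger $\lambda_1$ is possible. This affects the range $\lambda_1<\lambda_0/4$ only if $a(t_0)^\gamma<\frac14$.
\end{remark}

\subsection{Proof overview and discussion}

\subsubsection{The linear analysis}
Inverting $1+K_k$ amounts to solving the equation of an oscillator with frequency $\sqrt b$. Because $b$ is nondecreasing, this oscillator has a monotone energy. If the source is measured together with its time derivative, the inverse loses no power of $b$. This replaces the Liouville-Green analysis and removes the loss of $\jb\tau^{3\beta/2}$ in \cite{FU26}.

The same energy controls the term $Z_k$, which comes from the spatial average of $h$. This term cannot be estimated in absolute value, since its kernel can have mass of order $\epsilon\,b(\tau)/|k|^2$. Here the proof in \cite{FU26} has a gap. In the notation of Lemma 4.4 there, $C_{k,k}(t,s)\simeq1$ for $|k|=1$ and $1\le t-s\le2$. The left hand side of that lemma is thus $\gtrsim\jb t^{\beta+\beta'-\eta}$, and not $O(\jb t^{-\eta})$. The treatment of $Z_k$ is the only step that needs the fourth weight.

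\subsubsection{The nonlinear analysis}
For a prescribed density, an energy estimate bounds $G[h]$, and Lemma \ref{lem:mult} bounds the echo term $N_k$ without further case distinctions. As $F$ controls a time derivative, its balls are compact for locally uniform convergence of each mode. A fixed point theorem then produces the global solution directly. No local existence theory, continuation criterion or bootstrap is needed.

\section{Linear damping}\label{sec:lin}

For a locally absolutely continuous function $P$ on $[0,\infty)$, write
\[
V[P](\tau)=|P(0)|+\int_0^\tau|P'(s)|\,ds\,.
\]

\begin{lemma}[Oscillator estimate]\label{lem:osc}
If $y''+by=bP$ and $y(0)=y'(0)=0$, then
\[
|y-P|^2+b^{-1}|y'|^2\le V[P]^2\,.
\]
\end{lemma}

\begin{proof}
Call the left hand side $\mathcal E$. Then $\mathcal E(0)=|P(0)|^2$ and
\[
\mathcal E'=-2\operatorname{Re}\big(\overline{(y-P)}\,P'\big)-b'b^{-2}|y'|^2\le2\sqrt{\mathcal E}\,|P'|\,.\qedhere
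\]
\end{proof}

For the rest of this section, fix $k\ne0$ and put $\kappa=\theta_0|k|$. The link to the oscillator is the identity
\begin{equation}\label{eq:ode}
(e^{\kappa\tau}K_k\varrho)''=b\,e^{\kappa\tau}\varrho\,,
\end{equation}
where $K_k\varrho$ and its first derivative vanish at $\tau=0$.

\begin{prop}[Linear Gevrey estimate]\label{prop:lin}
For $S\in C^1([0,\infty))$,
\[
F_k\big[(1+K_k)^{-1}S\big]\lesssim\|S\|_k:=\sup_{\tau\ge0}\frac{B_k(\tau)}{|k|}\Big(|S(\tau)|+\frac{|S'(\tau)|}{|k|}\Big)\,.
\]
\end{prop}

\begin{proof}
Let $\varrho+K_k\varrho=S$, $P=e^{\kappa\tau}S$ and $y=e^{\kappa\tau}K_k\varrho$. Then $e^{\kappa\tau}\varrho=P-y$, and \eqref{eq:ode} says that $y''+by=bP$. Lemma \ref{lem:osc} and $b\gtrsim1$ give
\[
|\varrho|+\frac{|\varrho'|}{|k|\sqrt b}\lesssim e^{-\kappa\tau}\Big(V[P]+\frac{|P'|}{|k|}\Big)\,.
\]
By \eqref{eq:growth}, for $s\le\tau$,
\[
\frac{B_k(\tau)}{|k|}\,e^{-\kappa\tau}\Big(|P(s)|+\frac{|P'(s)|}{|k|}\Big)\lesssim e^{-(\theta_0-\theta_1)|k|(\tau-s)}\,\|S\|_k\,.
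\]
The claim follows because $\int_0^\tau|k|\,e^{-(\theta_0-\theta_1)|k|(\tau-s)}ds\lesssim1$.
\end{proof}

\begin{prop}[The spatial average]\label{prop:zero}
Let $\jb v^4h$ be continuous in time with values in $L^2$, and let $\hat h(\tau,0,0)=0$ for all $\tau$. Then
\[
F_k\big[(1+K_k)^{-1}Z_k\big]\lesssim G[h]\,F_k[\hat\rho_k]\,.
\]
\end{prop}

\begin{proof}
Let $\varrho+K_k\varrho=Z_k$, and this time put $y=e^{\kappa\tau}\varrho$. We have
\[
e^{\kappa\tau}Z_k(\tau)=\int_0^\tau M_s(\tau-s)\,b(s)\,e^{\kappa s}\hat\rho_k(s)\,ds,\qquad M_s(r)=r\,e^{\kappa r}\,\hat h(s,0,kr)\,,
\]
and $M_s(0)=M_s'(0)=0$ because $h$ has zero mean. Differentiating twice and using \eqref{eq:ode}, we obtain $y(0)=y'(0)=0$ and
\[
y''+by=bP,\qquad P(\tau)=\int_0^\tau\frac{b(s)}{b(\tau)}\,M_s''(\tau-s)\,e^{\kappa s}\hat\rho_k(s)\,ds\,.
\]
As a function of $\tau\ge s$, the factor $b(s)/b(\tau)$ is monotone with values in $(0,1]$. Hence Lemma \ref{lem:osc}, the product rule and Fubini's theorem give
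\begin{equation}\label{eq:zero1}
|\varrho|+\frac{|\varrho'|}{|k|\sqrt b}\lesssim e^{-\kappa\tau}V[P](\tau)\le2\int_0^\tau e^{-\kappa(\tau-s)}\,V[M_s''](\tau-s)\,|\hat\rho_k(s)|\,ds\,.
\end{equation}
With $u=|k|(\tau-s)$, $\omega=k/|k|$ and $H(\zeta)=\hat h(s,0,\zeta\omega)$, rescaling shows that
\[
V[M_s''](\tau-s)\lesssim|k|\Big(|H'(0)|+\int_0^u\jb\zeta\,e^{\theta_0\zeta}\sum_{j\le3}|H^{(j)}(\zeta)|\,d\zeta\Big)\,.
\]
For $0\le\zeta\le u$, one has $e^{\theta_0\zeta}/A_s(0,\zeta\omega)\lesssim e^{\theta_0u}/A_s(0,u\omega)$ by \eqref{eq:prod} and \eqref{eq:growth}. So \eqref{eq:sob}, \eqref{eq:trace} and the Cauchy-Schwarz inequality imply
\[
e^{-\theta_0u}\,V[M_s''](\tau-s)\lesssim\frac{|k|\jb u^2\,G[h]}{A_s(0,u\omega)}\,.
\]
We insert this into \eqref{eq:zero1} and multiply by $B_k(\tau)/|k|$. The result is bounded by a multiple of
\[
G[h]\,F_k[\hat\rho_k]\int_0^\tau|k|\jb u^2\,\Gamma_{k,k}(\tau,s)\,ds\,,
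\]
and the integral is bounded because $\Gamma_{k,k}\lesssim\jb u^{-p}$.
\end{proof}

\section{Nonlinear damping}\label{sec:nonlin}

In this section, $\rho$ is a prescribed density with $F[\rho]<\infty$, and $h$ is the solution of the linear equation \eqref{eq:transport}, obtained by characteristics. We do not assume \eqref{eq:consistent}. By \eqref{eq:data} and scaling,
\begin{equation}\label{eq:h0}
\|h(0)\|_{\G_4^{\lambda_*,\gamma}}\lesssim\epsilon,\qquad\text{where }\lambda_*>z(0)\,.
\end{equation}
For a function $\psi(\tau,x)$, write $|\psi|_\tau^2=\sum_lA_\tau(l,l\tau)^2|\hat\psi_l(\tau)|^2$. Since $\hat\phi_l=b\hat\rho_l/|l|^2$, the definition of $F$ gives
\begin{equation}\label{eq:field}
|\phi|_\tau+|E|_\tau\lesssim(1+\tau)^{\beta-p}F[\rho],\qquad|\del_\tau\phi|_\tau\lesssim(b'+b^{3/2})(1+\tau)^{-p}F[\rho]\,.
\end{equation}
Both right hand sides are integrable on $[0,\infty)$. For the term with $b'\ge0$, this follows by integrating by parts.

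\subsection{Bounds on the distribution}

\begin{lemma}[Energy estimate]\label{lem:energy}
If $F[\rho]$ is sufficiently small, then $G[h]\lesssim\epsilon+F[\rho]$.
\end{lemma}

\begin{proof}
The function $\del_v\mu$ decays too slowly to carry four weights. We therefore subtract the adiabatic response, a standard device in plasma physics. Write
\[
\del_v\mu=v\,n(v),\qquad n(v)=-\frac{4\theta_0}{\pi^2(\theta_0^2+|v|^2)^3},\qquad\tilde h=h-\phi^\sharp n\,.
\]
Then $\del_\tau(\phi^\sharp n)=(\del_\tau\phi)^\sharp n-E^\sharp\cdot\del_v\mu$. Consequently, for $|\alpha|\le4$,
\begin{equation}\label{eq:tilde}
(\del_\tau+E^\sharp\cdot D)(v^\alpha\tilde h)=E^\sharp\cdot(\del_vv^\alpha)\,\tilde h-v^\alpha\big((\del_\tau\phi)^\sharp n+\phi^\sharp E^\sharp\cdot\del_vn\big)\,.
\end{equation}
Since $\del_\xi\hat n=\xi e^{-\theta_0|\xi|}$, the derivatives of $\hat n$ of order at most four are $O((|\xi|^{-1}+|\xi|)e^{-\theta_0|\xi|})$. Thus $G[n]+G[\del_vn]\lesssim1$ by \eqref{eq:growth}.

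All $(x,v)$-derivatives of $E^\sharp$ are bounded on bounded time intervals. By the method of characteristics, $\jb v^4\tilde h$ and $\jb v^4h$ are therefore locally Lipschitz in time with values in every Sobolev space. To keep all terms below finite, we use the bounded multiplier
\[
A^J(X)=e^{z(\tau)r(X)^\gamma}r(X)^p,\qquad r(X)=\min\{\jb X,J\},\qquad J\ge1\,.
\]
Multiplication by the $l$-th mode of $E^\sharp$ shifts the frequency $X=(k-l,\xi-l\tau)$ by $Y=(l,l\tau)$. With $m=\min\{\jb X,\jb Y\}$, we claim that, uniformly in $J$,
\begin{align}
A^J(X)+A^J(X+Y)&\lesssim m^{-p}A_\tau(Y)\,A^J(X)\,,\label{eq:sym1}\\
|\xi-k\tau|\,\big|A^J(X+Y)-A^J(X)\big|&\lesssim(1+\tau)\,m^{1-p}A_\tau(Y)\,A^J(X)\,\big(r(X)\,r(X+Y)\big)^{\gamma/2}\,.\label{eq:sym2}
\end{align}
The first bound follows from $A_\tau(Y)\ge m^p$, together with \eqref{eq:prod} if $\jb X\le J$ and with $A^J(X+Y)\le A^J(X)$ otherwise.

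For the second, let $r_-$ be the smaller of $r(X)$ and $r(X+Y)$. The left hand side vanishes unless $r_-<J$. In that case $|\xi-k\tau|\le(1+\tau)r_-$, because $\xi-k\tau=(\xi-l\tau)-(k-l)\tau$. The logarithmic derivative of $e^{zr^\gamma}r^p$ is $O(r^{\gamma-1})$ for $r\ge1$, so
\[
\frac{|A^J(X+Y)-A^J(X)|}{A^J(X+Y)+A^J(X)}\lesssim\min\{1,|Y|\,r_-^{\gamma-1}\}\le m\,r_-^{\gamma-1}\,.
\]
Together with \eqref{eq:sym1}, this proves \eqref{eq:sym2}.

To sum over frequencies, note that $m^{1-p}\le\jb l^{-2}+\jb{k-l}^{-2}$. As $\jb\cdot^{-2}\in\ell^2(\Z^3)$, Young's inequality gives
\begin{equation}\label{eq:young}
\Big\|\sum_l\big(\jb l^{-2}+\jb{k-l}^{-2}\big)\,c_l\,d_{k-l}\Big\|_{\ell^2_k}\lesssim\|c\|_{\ell^2}\|d\|_{\ell^2}\,.
\end{equation}
By \eqref{eq:sym1} and \eqref{eq:young}, multiplication by a function $\psi^\sharp$ has norm $\lesssim|\psi|_\tau$ with respect to $\|A^J\cdot\|_{L^2}$.

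Now let $\mathcal E=\sum_{|\alpha|\le4}\|A^J(v^\alpha\tilde h)\|_{L^2}^2$ and differentiate using \eqref{eq:tilde}. The operator $E^\sharp\cdot D$ is skew-symmetric, so it enters only through its commutator with $A^J$. This commutator is bounded by \eqref{eq:sym2} and \eqref{eq:young}. The right hand side of \eqref{eq:tilde} is bounded by the product estimate just stated. We obtain
\begin{align*}
\tfrac12\mathcal E'\le{}&\big(z'+C(1+\tau)|E|_\tau\big)\sum_{|\alpha|\le4}\|r^{\gamma/2}A^J(v^\alpha\tilde h)\|_{L^2}^2\\
&+C\big(|\del_\tau\phi|_\tau+|\phi|_\tau|E|_\tau\big)\sqrt{\mathcal E}\,.
\end{align*}
Since $-z'\gtrsim(1+\tau)^{-2}$, the first term is nonpositive by \eqref{eq:field} when $F[\rho]$ is small. Integrating and using \eqref{eq:h0} and \eqref{eq:field}, we get $\sqrt{\mathcal E}\lesssim\epsilon+F[\rho]$. By the product estimate, $\phi^\sharp n$ obeys the same bound. Letting $J\to\infty$ finishes the proof.
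\end{proof}

\subsection{Bounds on the source}

\begin{lemma}[Echo estimate]\label{lem:echo}
With $\|\cdot\|_k$ as in Proposition \ref{prop:lin},
\[
\Big(\sum_{k\ne0}\|N_k\|_k^2\Big)^{1/2}\lesssim G[h]\,F[\rho]\,.
\]
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lem:mult}. The integrand of $N_k$ vanishes at $s=\tau$, so differentiation produces no boundary term. By \eqref{eq:sob},
\begin{equation}\label{eq:echo1}
\frac{B_k}{|k|}\Big(|N_k|+\frac{|N_k'|}{|k|}\Big)\lesssim\sum_{l\ne0,k}F_l[\hat\rho_l]\int_0^\tau\frac{(1+\tau)^\beta\jb u}{|k|}\,\Gamma_{k,l}\,G_{k-l}[h](s)\,ds\,.
\end{equation}
Since $l\ne k$, the identity $(k-l)s=(k\tau-ls)-k(\tau-s)$ gives $s\le w+u$, and hence $1+\tau\lesssim w\jb u$. Using $\nu(\beta+3)=2$, we conclude that
\[
\frac{(1+\tau)^\beta\jb u}{|k|^2}\,e^{-cu/L^\nu}=\frac{(1+\tau)^{\beta+2}\jb u}{L^2}\,e^{-cu/L^\nu}\lesssim w^{\beta+2}\Big(\frac{\jb u}{L^\nu}\Big)^{\beta+3}e^{-cu/L^\nu}\lesssim w^{\beta+2}\,.
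\]
Moreover, $\jb u\le|k|(1+\tau)$, $|k|\le2|l|w$ and $p\ge\beta+9$. Therefore \eqref{eq:Gamma} yields
\[
\frac{(1+\tau)^\beta\jb u}{|k|}\,\Gamma_{k,l}\lesssim\frac1{|l|^4(1+s)^2}+\frac{|l|}{\jb{k-l}^4\jb{k\tau-ls}^2}\,.
\]
As $\int_\R|l|\jb{k\tau-ls}^{-2}ds\le\pi$, inserting this into \eqref{eq:echo1} gives
\[
\|N_k\|_k\lesssim F[\rho]\sum_{l\ne0}\frac1{|l|^4}\int_0^\infty\frac{G_{k-l}[h](s)}{(1+s)^2}\,ds+G[h]\sum_{l\ne0}\frac{F_l[\hat\rho_l]}{\jb{k-l}^4}\,.
\]
The claim follows from Minkowski's inequality in $\ell^2_k$.
\end{proof}

\subsection{Closing the argument}

We use the Schauder-Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex Hausdorff space into itself has a fixed point.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\rho$ and the associated $h$, define a new density $\Phi\rho$ by
\begin{equation}\label{eq:map}
(1+K_k)\widehat{(\Phi\rho)}_k(\tau)=\hat h(\tau,k,k\tau)+K_k\hat\rho_k(\tau),\qquad k\ne0\,.
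\end{equation}
It is real, and $\Phi\rho=\rho$ holds exactly when \eqref{eq:consistent} does.

By \eqref{eq:duhamel}, the right hand side of \eqref{eq:map} equals $\hat h(0,k,k\tau)-N_k-Z_k$. The bound \eqref{eq:h0} and the Sobolev embedding give $\sum_k\|\hat h(0,k,k\tau)\|_k^2\lesssim\epsilon^2$, since $B_k(\tau)\lesssim e^{\lambda_*\jb{k,k\tau}^\gamma}$. We apply Proposition \ref{prop:lin} to the first two terms and Proposition \ref{prop:zero} to the third. With Lemmas \ref{lem:energy} and \ref{lem:echo}, this shows that
\[
F[\Phi\rho]\le C_1\epsilon+C_1\big(\epsilon+F[\rho]\big)F[\rho]
\]
whenever $F[\rho]$ is small. For small $\epsilon_0$, the convex set $\mathcal B=\{F[\rho]\le2C_1\epsilon\}$ is therefore mapped into itself.

Equip $\mathcal B$ with the metrisable topology of locally uniform convergence of each mode. On bounded intervals, each mode is bounded and Lipschitz uniformly over $\mathcal B$. Each $F_k$ is lower semicontinuous, and so is $F$ by Fatou's lemma. Hence $\mathcal B$ is compact by the Arzel\`a-Ascoli theorem and a diagonal argument.

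If $\rho^j\to\rho$ in $\mathcal B$, then the fields converge in $L^2(\T^3)$, locally uniformly in time, because \eqref{eq:field} controls their high modes. By \eqref{eq:stab}, $\jb v^2h^j\to\jb v^2h$ in $L^2$, locally uniformly in time. The right hand side of \eqref{eq:map} thus converges locally uniformly, so $\Phi$ is continuous.

It follows that $\Phi$ has a fixed point. This is a global solution with $F[\rho]+G[h]\lesssim\epsilon$, and uniqueness was shown after \eqref{eq:stab}.

It remains to read off the decay. Since $\jb{k,k\tau}\ge\jb\tau$ for $k\ne0$,
\begin{equation}\label{eq:decay}
e^{\lambda'\jb{k,k\tau}^\gamma}\le e^{-(\lambda_1-\lambda')\jb\tau^\gamma}\,|k|^{-p}A_\tau(k,k\tau)\,.
\end{equation}
Together with $F[\rho]\lesssim\epsilon$, this gives \eqref{eq:main-rho}. Next, $\|D(\mu+h)\|_{\G^{\lambda',\gamma}}\lesssim1+\tau$. So \eqref{eq:transport}, \eqref{eq:field} and \eqref{eq:decay} imply
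\[
\|\del_\tau h\|_{\G^{\lambda',\gamma}}\lesssim(1+\tau)\sum_{l\ne0}e^{\lambda'\jb{l,l\tau}^\gamma}|\hat E_l|\lesssim\frac{\epsilon}{(1+\tau)^2}\,e^{-(\lambda_1-\lambda')\jb\tau^\gamma}\,.
\]
The case $\lambda'=\lambda_1$ shows that $h$ converges to some $h_\infty$ in $\G^{\lambda_1,\gamma}$. Integration over $[\tau,\infty)$ gives \eqref{eq:main-h}. As $\jb v^4h$ is bounded in $L^2$, the convergence also holds in $L^1$, so $h_\infty$ has zero mean.
\end{proof}

\appendix

\section{Three velocity weights are not enough}\label{sec:three}

A bump of relative height $\eta$ on the tail of $\mu$, placed at $v_1=U\gg1$, has size $\eta U^{m-3}$ in a norm with $m$ weights. When the plasma frequency $\sqrt b$ passes $U$, it triggers the classical bump-on-tail instability \cite{Pen60}. We seed this instability with a wave that produces no field before that time. Such waves are familiar from the study of echoes \cite{Bed21,Zil23}.

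\begin{prop}\label{prop:three}
Assume one of the following.
\begin{itemize}
\item[(a)] $a(t)=t^q$ with $q\in(0,\frac12)$, and $\gamma\in(0,1)$.
\item[(b)] $a(T(\tau))=\log(e+\tau)$, and $\gamma\in(0,1]$.
\end{itemize}
Then, for any $\lambda_0,\epsilon,c,C>0$, there are data $\mathring g$ with zero mean, $f_0+\mathring g\ge0$ and $\|\mathring g\|_{\G_3^{\lambda_0,\gamma}}\le\epsilon$ for which no global solution satisfies
\begin{equation}\label{eq:false}
\sum_k|\hat\rho_k(\tau)|\le Ce^{-c\tau^\gamma}\qquad\text{for all }\tau\ge0\,.
\end{equation}
\end{prop}

Both scale factors satisfy \cite[Assumption 2.6]{FU26}, the second one for every $\beta>0$. Since $\lambda_0$ is arbitrary, a factor $\jb{k,\xi}^\sigma$ in the norm makes no difference. Note also that \eqref{eq:main-rho} implies a bound of the form \eqref{eq:false}.

\begin{proof}
\emph{Step 1: The data.} Choose a real Schwartz function $\varphi$ on $\R$ such that $\hat\varphi$ is even, nonnegative and compactly supported in $(-1,1)\setminus\{0\}$. Put $\Theta(r)=r\hat\varphi(r)\mathbf 1_{r>0}$, and normalise $\varphi$ so that $\int e^{-r}\Theta(r)\,dr=1$. The Laplace transform $\mathcal L\Theta$ is entire and tends to zero along vertical lines. As $1-\mathcal L\Theta$ has countably many zeros, we can fix $\lambda\in(0,1)$ with
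\begin{equation}\label{eq:line}
\inf_{\operatorname{Re}\zeta=\lambda}|1-\mathcal L\Theta(\zeta)|>0\,.
\end{equation}

Fix a small $\eta\in(0,\frac12)$. Constants may depend on $\eta$, except in estimates that display it. The symbol $o(\cdot)$ refers to the limit $\tau_0\to\infty$ of a large parameter. Set
\[
b_0=b(\tau_0)=(1+\eta)U^2,\qquad R=\tau_0^\gamma\log\tau_0,\qquad d=\exp\big(-\tau_0^\gamma\sqrt{\log\tau_0}\big),\qquad r=\tau-\tau_0\,.
\]
In both cases, $U\to\infty$ at most polynomially in $\tau_0$, and $b/b_0\to1$ in $C^3$ on the window $-1\le r\le R$. We take
\begin{gather*}
h(0,x,v)=\chi(v)\big(1+2b_0d\cos(x_1+\tau_0v_1)\big),\\
\chi(v)=\frac{\eta}{\pi U^2b_0}\,\varphi(v_1-U)\,e^{-(v_2^2+v_3^2)/U^2}\,.
\end{gather*}
Then
\[
\hat\chi(\xi)=\eta\,b_0^{-1}e^{-iU\xi_1}\hat\varphi(\xi_1)\,e^{-U^2(\xi_2^2+\xi_3^2)/4}\,.
\]
This function has $L^2$ norm of order $\eta U^{-3}$, also with a Gevrey multiplier, and each $\xi$-derivative costs a factor $U$. The norm of the oscillating part of $h(0)$ carries the additional factor $b_0d\,e^{O(\tau_0^\gamma)}=o(1)$. Hence $\|\mathring g\|_{\G_3^{\lambda_0,\gamma}}\lesssim\eta$. Furthermore, $\hat\chi(0)=0$ and $|h(0)|\lesssim\eta\jb v^{-4}\lesssim\eta\mu$. So the data are admissible if $\eta$ is small and $\tau_0$ is large.

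Suppose that, for all large $\tau_0$, there is a global solution satisfying \eqref{eq:false}. By uniqueness, it is independent of $x_2$ and $x_3$. Also by uniqueness, $h(\tau)=h(0)$ and $\rho=0$ until slightly after $r=-1$.

\emph{Step 2: The density equation.} We label the mode $(k,0,0)$ by $k\ge1$ and put
\[
y_k=k^{-1}e^{iUkr}\hat\rho_k,\qquad\|y_k\|^2=\int_{-1}^Re^{-2\lambda r}|y_k|^2\,dr,\qquad\|y\|^2=\sum_{k\ge1}\|y_k\|^2\,.
\]
Splitting $h=\chi+(h-\chi)$ in \eqref{eq:duhamel} gives
\[
(1+K_k)(e^{-iUkr}y_k)=e^{-iUkr}\psi_k+Q_k\,,
\]
where
\begin{gather*}
\psi_k(r)=\eta d\,\hat\varphi(r)\,\mathbf 1_{k=1}-\eta\int_{-1}^r(r-s)\,\hat\varphi(k(r-s))\,\frac{b(\tau_0+s)}{b_0}\,y_k(s)\,ds\,,\\
|Q(r)|_{\ell^2}\lesssim\int_{\tau_0-1}^\tau(\tau-s)\,\|E(s)\|_{L^\infty}\,\|\jb v^2(h(s)-\chi)\|_{L^2}\,ds\,.
\end{gather*}
On the window, \eqref{eq:false} makes $\|E\|_{L^\infty}$ smaller than any negative power of $\tau_0$. Applying \eqref{eq:stab} with $h_2=\chi$ and $E_2=0$, we get
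\[
\|\jb v^2(h(\tau)-\chi)\|_{L^2}\lesssim b_0\Big(d+\int_{-1}^r|y(s)|_{\ell^2}\,ds\Big)\,.
\]
It follows that $U\|Q\|=o(d+\|y\|)$. Since $\hat\varphi$ vanishes near $0$, we also have
\begin{equation}\label{eq:psi}
\|\del_r^j\psi_k\|\lesssim\eta\,k^{j-2}\big(\|y_k\|+d\,\mathbf 1_{k=1}\big),\qquad0\le j\le3\,.
\end{equation}

\emph{Step 3: Inverting $1+K_k$.} Let $\mathcal D=\del_r+\theta_0k$. On functions that vanish near $r=-1$, the identity \eqref{eq:ode} gives
\[
(1+K_k)^{-1}=(\mathcal D^2+b)^{-1}\mathcal D^2=1-(\mathcal D^2+b)^{-1}b\,.
\]
If $Y''+bY=f$, the derivative of $(|Y|^2+|Y'|^2/b)^{1/2}$ is at most $|f|/\sqrt b$, as in Lemma \ref{lem:osc}. Conjugating with $e^{\theta_0kr}$, we see that $(\mathcal D^2+b)^{-1}$ has norm $O(U^{-1})$ with respect to $\|\cdot\|$, uniformly in $k$. Thus $(1+K_k)^{-1}$ has norm $O(U)$, and $Q$ contributes $o(d+\|y\|)$ to $y$.

To treat $\psi_k$, put $\Lambda=\frac i{Uk}\mathcal D$ and $m_k=(1-b/(Uk)^2)^{-1}$. The functions $m_k$ are uniformly bounded in $C^3$ on the window. We have
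\begin{align*}
e^{iUkr}\,\mathcal D^2\,e^{-iUkr}&=-(Uk)^2(1+\Lambda)^2,\\
e^{iUkr}(\mathcal D^2+b)\,e^{-iUkr}&=-(Uk)^2(m_k^{-1}+2\Lambda+\Lambda^2)\,.
\end{align*}
For $\tilde y_k=m_k\psi_k+2m_k\Lambda((1-m_k)\psi_k)$, all terms with fewer than two factors $\Lambda$ cancel in
\[
(m_k^{-1}+2\Lambda+\Lambda^2)\tilde y_k-(1+\Lambda)^2\psi_k\,.
\]
By \eqref{eq:psi}, this residual has norm $\lesssim(Uk)^{-2}(\|y_k\|+d\,\mathbf 1_{k=1})$. Hence $\tilde y_k$ differs from $e^{iUkr}(1+K_k)^{-1}e^{-iUkr}\psi_k$ by $O(U^{-1})(\|y_k\|+d\,\mathbf 1_{k=1})$. It differs from $m_k\psi_k$ by at most the same order. Altogether,
\begin{equation}\label{eq:limit}
\big\|(y_k-m_k\psi_k)_{k\ge1}\big\|=o(d+\|y\|)\,.
\end{equation}

\emph{Step 4: The contradiction.} For $k\ge2$ we have $|m_k|\le2$, so $\|m_k\psi_k\|\le\frac12\|y_k\|$ by \eqref{eq:psi} if $\eta$ is small. Then \eqref{eq:limit} gives $\|y\|\lesssim d+\|y_1\|$.

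For $k=1$ we have $m_1=-\eta^{-1}+o(1)$. Extend $y_1$ by zero outside the window. Then \eqref{eq:limit} becomes
\[
y_1-\Theta*y_1=-d\,\hat\varphi+\mathcal R\quad\text{on }\R,\qquad\|e^{-\lambda r}\mathcal R\|_{L^2(\R)}=o(d+\|y_1\|)\,,
\]
with $\mathcal R$ supported in $[-1,R+1]$. Here the interval $[R,R+1]$ contributes $O(e^{-\lambda R})=o(d)$, because $|y_1|\le C$ by \eqref{eq:false}.

By \eqref{eq:line} and Plancherel's theorem, $\|y_1\|\lesssim d$. Finally, multiply the equation by $e^{-r}$ and integrate. Since $\mathcal L\Theta(1)=1$ and $\lambda<1$, this yields
\[
0=-d\int_\R e^{-r}\hat\varphi(r)\,dr+o(d)\,,
\]
which is false for large $\tau_0$.
\end{proof}

\end{document}
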